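\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sz}{\mathcal{S}_0}
\newcommand{\Ml}{\widetilde{M}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bnorm}[1]{\Bigl\lVert #1\Bigr\rVert}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title[Maximal radial multipliers of arbitrary support]{Maximal Operators Associated with Radial Fourier Multipliers of Arbitrary Support}
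\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B25}

\begin{abstract}
Kim characterized the radial multipliers supported in an annulus whose maximal operators are bounded on $L^{p'}_{rad}(\R^d)$, $p'>\frac{2d}{d-1}$, and, in a smaller range, on $L^{p'}(\R^d)$. We remove the support assumption. On radial functions we obtain a characterization for all multipliers in the whole range. On the entire space the same characterization turns out to be false, even for smooth multipliers with power decay. We replace it there by a sharp $\ell^p$ condition on the tails of the kernels.
\end{abstract}
\maketitle

\section{Introduction}
For a bounded measurable function $m$ on $(0,\infty)$ let $T_m=m(|D|)$, where $|D|=\sqrt{-\Delta}$. We study the maximal operators
\[
M_mf=\sup_{t>0}|T_{m(\cdot/t)}f|,\qquad \Ml_mf=\sup_{t\in I}|T_{m(\cdot/t)}f|,\qquad I=[1,2].
\]
They act on $\R^d$, $d\ge2$, unless the real line is indicated. Operator norms are computed on the dense class $\Sz$ of functions whose Fourier transforms are smooth and compactly supported away from the origin.

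Fix a nonnegative $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{k\in\Z}\varphi(2^{-k}\cdot)=1$ and $\varphi=1$ on $[0.9,1.1]$. Put
\[
m_k=\varphi\, m(2^k\cdot),\qquad K_k=\mathcal F^{-1}_{\R^d}[m_k(|\cdot|)],\qquad A(p,q)=\sup_{k\in\Z}\norm{K_k}_{L^{p,q}}.
\]
Throughout the paper,
\begin{equation}\label{eqn:range}
d\ge2,\qquad 1<p<\frac{2d}{d+1},\qquad p\le q\le\infty .
\end{equation}
In this range Garrig\'os and Seeger \cite{GS} proved that $\norm{T_m}_{L^p_{rad}\to L^{p,q}}\approx A(p,q)$. Heo, Nazarov, and Seeger \cite{HNS} showed that $L^p_{rad}$ can be replaced by $L^p$ if $d\ge4$ and $p<\frac{2(d-1)}{d+1}$. Neither theorem restricts the support of $m$. For compactly supported multipliers in dimensions three and four, see Cladek \cite{Cl}.

The corresponding characterizations of maximal operators do restrict the support. If $m$ is supported in $(\frac12,2)$, then Kim \cite{Kim} proved that $M_m$ maps $L^{p',q'}_{rad}$ to $L^{p'}$ exactly when $A(p,q)<\infty$. He also proved this for the entire space $L^{p',q'}$ in the range of \cite{HNS}. Exponents less than $2$ are treated, again for compact support, in \cite{GS2}. Sufficient conditions based on $L^2$ smoothness can be found in \cite{LRS}.

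Our first result removes the support assumption from Kim's theorem on radial functions. We say that $m$ is \emph{weakly decaying} if
\begin{equation}\label{eqn:decay}
\#\{k:\norm{m_k}_\infty>\lambda\}\le\exp(C_\eps\lambda^{-\eps})\qquad\text{for all }\lambda,\eps>0.
\end{equation}
This holds, for instance, if $|m(\rho)|\le C(2+|\log\rho|)^{-\delta}$ for some $\delta>0$.

\begin{thm}\label{thm:radial}
Assume \eqref{eqn:range}. For every bounded $m$,
\begin{align}
\norm{M_m}_{L^{p',q'}_{rad}\to L^{p'}}&\approx A(p,q)+\norm{M_m}_{L^{p',q'}(\R)\to L^{p'}(\R)},\label{eqn:global}\\
\norm{\Ml_m}_{L^{p',q'}_{rad}\to L^{p'}}&\approx A(p,q).\label{eqn:local}
\end{align}
If $m$ is weakly decaying, then $M_m$ is bounded from $L^{p',q'}_{rad}$ to $L^{p'}$ if and only if $A(p,q)<\infty$.
\end{thm}

The one-dimensional term in \eqref{eqn:global} cannot be dropped. Indeed, the construction of Christ, Grafakos, Honz\'ik, and Seeger \cite{CGHS} gives even Mikhlin multipliers on the line with unbounded maximal operators. In the last assertion it is enough that $m-m^\circ$ be weakly decaying for some smooth $m^\circ$ which is constant near $0$ and near $\infty$, since $M_{m^\circ}$ is dominated by the Hardy--Littlewood maximal operator. Thus the kernel criterion also applies to generalized spherical means and to oscillatory multipliers such as $e^{i\rho^a}(1+\rho)^{-b}$, $a,b>0$.

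On the entire space, the kernel condition gives the exponents below $p'$.

\begin{thm}\label{thm:below}
Assume \eqref{eqn:range}, $A(p,q)<\infty$, and $\frac{2d}{d-1}\le\sigma<p'$. Then $\norm{\Ml_m}_{L^\sigma\to L^\sigma}\les A(p,q)$. If $m$ is weakly decaying, then $M_m$ is bounded on $L^\sigma$ as well.
\end{thm}

One would expect the exponent $\sigma=p'$ to be admissible too, as it is for compactly supported $m$ in the range of \cite{HNS}. We show that this is false for every $d$ and $p$. The obstruction comes from the tails of the kernels, which we measure by
\[
H_a(p,q)=\sup_{k\in\Z}\Bigl(\norm{K_k}_{L^{p,q}}^p+\sum_{n\ge1}\norm{K_{k+n}}^p_{L^{p,q}(|x|\ge2^{an})}\Bigr)^{1/p}.
\]
As in \cite{Kim}, the positive result uses the main inequality of \cite{HNS}, which we state in its dual form. Let $\A_rf(y)$ be the mean of $f$ over the sphere with center $y$ and radius $r$.

\begin{theorem}[\cite{HNS}]\label{thm:HNS}
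Let $d\ge4$ and $1<p<\frac{2(d-1)}{d+1}$. If $\hat f$ is supported in $\{\frac14\le|\xi|\le8\}$, then
\begin{equation}\label{eqn:HNS}
\int_{\R^d}\int_0^\infty|\A_rf(y)|^{p'}r^{d-1}\,dr\,dy\les\norm{f}_{p'}^{p'}.
\end{equation}
\end{theorem}

Let $p_d\le\frac{2d}{d+1}$ be any number such that \eqref{eqn:HNS} holds for $1<p<p_d$. In particular, one may take $p_d=\frac{2(d-1)}{d+1}$ when $d\ge4$.

\begin{thm}\label{thm:end}
Let $1<p<p_d$, $p\le q\le\infty$, and $1\le a<d$.
\begin{enumerate}[\upshape(i)]
\item $\norm{\Ml_m}_{L^{p'}\to L^{p'}}\les H_d(p,p)$ and $\norm{\Ml_m}_{L^{p',q'}\to L^{p'}}\les H_a(p,q)$.
\item For $1<\sigma<p'$,
\[
\norm{M_m}_{L^{p',q'}\to L^{p'}}\les H_a(p,q)+\norm{M_m}_{L^\sigma\to L^\sigma}.
\]
If $m$ is weakly decaying and $H_a(p,q)<\infty$, then $M_m$ is bounded from $L^{p',q'}$ to $L^{p'}$.
\end{enumerate}
\end{thm}

For $m$ supported in $(\frac12,2)$ we have $H_a(p,q)\approx A(p,q)$, so this contains Kim's theorem on the entire space. The next result shows that the tail condition is needed.

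\begin{thm}\label{thm:example}
Assume \eqref{eqn:range}. Let $a>d$, and let $(w_k)_{k\ge0}$ be bounded and nonnegative. There is a smooth $m$, vanishing near $0$ and with power decay at $\infty$, such that $K_k=0$ for $k<0$,
\begin{equation}\label{eqn:exkernel}
|K_k(x)|\les_L w_k2^{-ak(d-1)/p}\bigl(1+\bigl||x|-2^{ak}\bigr|\bigr)^{-L}\qquad(k\ge0,\ L>0),
\end{equation}
and $\norm{\Ml_m}_{L^{p'}\to L^{p'}}\gtrsim\norm{w}_{\ell^p}$.
\end{thm}

By \eqref{eqn:exkernel}, $\norm{K_k}_p\les w_k$. Take $w_k=(1+k)^{-1/p}$. Then $M_m$ is bounded on $L^{p'}_{rad}$ and on $L^\sigma$ for $\frac{2d}{d-1}\le\sigma<p'$, but even $\Ml_m$ is unbounded on $L^{p'}$. This $m$ has $H_b(p,p)<\infty$ for all $b>a$, because the terms with $n>C(1+\max(k,0))$ are $O(2^{-n})$. Hence, in the bound by $H_d(p,p)$, neither the constant $d$ nor the summation exponent $p$ can be increased. For slowly varying size conditions the two theorems match exactly.

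\begin{cor}\label{cor:size}
Let $1<p<p_d$. Let $\Omega(k,n)\ge0$, $k\in\Z$, $n\ge0$, be nonincreasing in $n$, with $\Omega(k,2n+1)\ge c\,\Omega(k,n)$ for some $c>0$. Then the supremum of $\norm{\Ml_m}_{L^{p'}\to L^{p'}}$ over all $m$ with
\[
\norm{K_k}_{L^p(|x|\ge2^n-1)}\le\Omega(k,n)\qquad\text{for all }k,n
\]
is comparable to $\sup_k(\sum_{n\ge0}\Omega(k+n,n)^p)^{1/p}$.
\end{cor}

Thus $\Omega(k,n)=\omega_k$ is sufficient exactly when $\omega\in\ell^p(\Z)$, and $\Omega(k,n)=(1+n)^{-\beta}$ exactly when $\beta>1/p$. On radial functions every bounded $\Omega$ is sufficient. We do not claim that the tail condition is necessary for each individual multiplier, and we do not extend the range of \eqref{eqn:HNS}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:below} proves Theorem \ref{thm:below} together with an analogue on the line. Sections \ref{sec:kernel} and \ref{sec:radial} reduce Theorem \ref{thm:radial} to the line. Theorems \ref{thm:end} and \ref{thm:example} are proved in Sections \ref{sec:end} and \ref{sec:example}. The letters $c,C$ denote positive constants which may change from line to line.

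\section{Preliminaries}\label{sec:prelim}
We write $A=A(p,q)$, $\ang{x}=1+|x|$, $\M$ for the Hardy--Littlewood maximal operator, and
\[
\nu=\frac{d-1}2,\qquad\alpha=(d-1)\Bigl(\frac1p-\frac12\Bigr).
\]
The assumption $p<\frac{2d}{d+1}$ says that $\alpha-\frac1{p'}=\nu-\frac d{p'}>0$.

Choose $\eta\in C_c^\infty(\frac14,8)$ equal to $1$ on $[\frac12,4]$, and $\tilde\eta\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac14,8]$. Let
\[
L_k=\eta(2^{-k}|D|),\quad\tilde L_k=\tilde\eta(2^{-k}|D|),\quad f_k=L_kf,\quad Sf=\Bigl(\sum_k|f_k|^2\Bigr)^{1/2}.
\]
The Littlewood--Paley inequalities extend to Lorentz spaces by interpolation. Since $q'\le p'$, a function $F$ on a product space satisfies
\begin{equation}\label{eqn:mixed}
\Bigl(\int_X\norm{F(x,\cdot)}_{L^{p',q'}(Y)}^{p'}dx\Bigr)^{1/p'}\les\norm{F}_{L^{p',q'}(X\times Y)}.
\end{equation}
To see this, write the norms in terms of distribution functions and use Minkowski's inequality in $L^{p'/q'}(X)$. The map $f\mapsto(\tilde L_kf)_k$ is bounded from $L^\sigma$ to $L^\sigma(\Z\times\R^d)$ for $2\le\sigma\le\infty$. So interpolation and \eqref{eqn:mixed} give
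\begin{equation}\label{eqn:cotype}
\sum_k\norm{f_k}_{L^{p',q'}}^{p'}\les\sum_k\norm{\tilde L_kf}_{L^{p',q'}}^{p'}\les\norm{f}_{L^{p',q'}}^{p'}.
\end{equation}

Let $\mu=\varphi\,m(t\cdot)$ with $t>0$. This is $\varphi$ times a sum of boundedly many dilates of the $m_k$ by factors comparable to $1$. Hence its kernel on $\R^d$ has $L^{p,q}$ norm $O(A)$. For a large fixed $L$ put
\[
\kappa=\mathcal F_\R^{-1}[\mu(|\cdot|)],\qquad W=|\kappa|*\ang{\cdot}^{-L}.
\]
By \cite[Theorem 1.2, (iii)$\Rightarrow$(iv), and Lemma 2.3]{GS},
\begin{equation}\label{eqn:W}
\norm{\ang{x}^{-\nu}W}_{L^{p,q}(\R,\ang{x}^{d-1}dx)}\les A.
\end{equation}
Let $J_j=\{x\in\R:2^j\le\ang x<2^{j+1}\}$, $j\ge0$. Then \eqref{eqn:W} gives $\norm{W}_{L^{p,\infty}(J_j)}\les2^{-j\alpha}A$. The same bound holds in $L^\infty(J_j)$, because $W$ is essentially constant on unit intervals. By interpolation and H\"older's inequality, for every $\eps>0$,
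\begin{equation}\label{eqn:shell}
\norm{\kappa}_{L^u(J_j)}\les\norm{W}_{L^u(J_j)}\les2^{-j(\alpha-\eps)}A,\qquad p\le u\le\infty.
\end{equation}
In particular $\kappa\in L^1$. We write $\kappa_k$ for $\kappa$ when $\mu=m_k$.

Finally, write $t=2^l\tau$ with $l\in\Z$ and $\tau\in I$, taking $l=0$ if $t\in I$. Then
\begin{equation}\label{eqn:Ttk}
T_{m(\cdot/t)}f=\sum_kT_{t,k}f_k,\qquad T_{t,k}=m_{k-l}\Bigl(\frac{|D|}{2^k\tau}\Bigr)=\varphi\Bigl(\frac{|D|}{2^k\tau}\Bigr)T_{m(\cdot/t)}.
\end{equation}
For $f\in\Sz$ the sum is finite, and $T_{m(\cdot/t)}f(x)$ is continuous in $(x,t)$.

\section{Proof of Theorem \ref{thm:below}}\label{sec:below}
We use the local smoothing estimate for the wave equation. It is due to Guth, Wang, and Zhang \cite{GWZ} for $d=2$, to Bourgain and Demeter \cite{BD} for $\sigma\ge\frac{2(d+1)}{d-1}$, and to OpenAI in general; see \cite[Theorem 1.1]{Wang}.

\begin{theorem}\label{thm:LS}
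Let $d\ge2$, $\frac{2d}{d-1}\le\sigma<\infty$, and $s>\frac{d-1}2-\frac d\sigma$. Then
\[
\norm{e^{\pm it|D|}f}_{L^\sigma(\R^d\times I)}\les\norm{f}_{W^{s,\sigma}}.
\]
\end{theorem}

Theorems \ref{thm:radial} and \ref{thm:example} do not depend on this result. In the range of Theorem \ref{thm:HNS}, Theorem \ref{thm:end} needs only the case covered by \cite{BD}.

\begin{prop}\label{prop:main}
Let $X$ be $\R$ or $\R^d$, $2<\sigma\le p'$, and $\frac1\sigma\le\gamma<\alpha$. Suppose that $A<\infty$ and
\begin{equation}\label{eqn:wave}
\norm{\cos(s|D|)L_0f}_{L^\sigma(X\times[-R,R])}\les R^\gamma\norm{f}_{L^\sigma(X)},\qquad R\ge1.
\end{equation}
Then $\Ml_m$ has norm $O(A)$ on $L^\sigma(X)$. If $m$ is weakly decaying, then $M_m$ is bounded on $L^\sigma(X)$.
\end{prop}

For $X=\R^d$, rescaling Theorem \ref{thm:LS} and summing over dyadic time intervals gives \eqref{eqn:wave} for every $\gamma>(d-1)(\frac12-\frac1\sigma)$. So the proposition implies Theorem \ref{thm:below}. For $X=\R$, the operator $\cos(s|D|)$ is an average of two translations, so the proposition applies with $\sigma=p'$ and $\gamma=1/p'$.

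The use of martingale inequalities for maximal multipliers comes from Grafakos, Honz\'ik, and Seeger \cite{GHS}. Our kernels are too rough for their pointwise square function bound. We use conditional variances instead, which can be estimated by Plancherel's theorem.

\subsection{A martingale inequality}
The next lemma combines the good-$\lambda$ method \cite{Bu} with an exponential bound as in \cite{Fr}.

\begin{lem}\label{lem:mart}
Let $g_v=\sum_kd_{v,k}$ be finitely many finite martingales for a filtration of $X$ by dyadic cubes. Let $\E_k'$ be the conditional expectation preceding step $k$, so that $\E_k'd_{v,k}=0$, and put
\[
U=\max_{v,k}|d_{v,k}|+\max_v\Bigl(\sum_k\E_k'|d_{v,k}|^2\Bigr)^{1/2}.
\]
Then, for $1<\sigma<\infty$ and $h\ge1$,
\[
\norm{\max_v|g_v|}_\sigma\les h\norm{U}_\sigma+2^{-h}\Bigl(\sum_v\norm{g_v}_\sigma^\sigma\Bigr)^{1/\sigma}.
\]
\end{lem}

\begin{proof}
We may assume that the martingales are real. Let $g=\sum d_k$ be one of them, $g^*$ its maximal function, $\lambda>0$, and $\eps=(2\sigma h)^{-1}$. Let $\theta$ be the first index at which a partial sum exceeds $\lambda$ in modulus. For either sign put
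\[
x_k=\pm\frac{d_k}{\eps\lambda},\qquad Z_\pm=\prod_{k>\theta}\one_{\{|x_k|\le1\}}\exp(x_k-\E_k'x_k^2).
\]
We have $\one_{\{|x|\le1\}}e^x\le1+x+x^2$ for all real $x$. Thus each factor has conditional expectation at most $1$, and $\int_{\{g^*>\lambda\}}Z_\pm\le|\{g^*>\lambda\}|$.

Where $|g|>2\lambda$ and $U\le\eps\lambda$, we have $|\sum_{k>\theta}d_k|>\lambda/2$. There, one of $Z_\pm$ is at least $e^{\sigma h-1}$. Hence
\[
|\{|g|>2\lambda,\ U\le\eps\lambda\}|\le2e^{1-\sigma h}|\{g^*>\lambda\}|.
\]
Multiply by $\lambda^\sigma$, sum over $\lambda\in2^\Z$, and apply Doob's inequality. This gives
\[
\int_{\{|g|>4U/\eps\}}|g|^\sigma\les e^{-\sigma h}\norm{g}_\sigma^\sigma .
\]
Summing over $v$ proves the lemma.
\end{proof}

Let $\E_k$ denote averaging over dyadic cubes of side $2^{-k}$, and $\D_k=\E_k-\E_{k-1}$. We recall the standard estimate (compare \cite{GHS})
\begin{equation}\label{eqn:ortho}
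\bnorm{\sum_k\D_{k+i}\tilde L_ku_k}_\sigma\les2^{-c|i|}\bnorm{\Bigl(\sum_k|u_k|^2\Bigr)^{1/2}}_\sigma,\qquad i\in\Z,\ 1<\sigma<\infty.
\end{equation}
Without the decay it follows from the Burkholder and Fefferman--Stein inequalities. By interpolation it is then enough to check that $\norm{\D_{k+i}\tilde L_k}_{2\to2}\les2^{-|i|/2}$. For $i\ge0$ this follows from Poincar\'e's inequality. For $i<0$, pass to the adjoint. The kernel of $\tilde L_k$ has mean zero, and $\norm{G(\cdot-y)-G}_2\les(2^{k+i}|y|)^{1/2}\norm{G}_2$ whenever $G=\E_{k+i}G$.

\subsection{Estimation of a single shell}
Fix $j\ge0$ and nonempty sets $E,\Lambda\subset\Z$ with $N=\min(\#E,\#\Lambda)<\infty$. Let $R=2^{j+1}$ and $b=\sup_{k\in E}\norm{\kappa_k}_{L^{\sigma'}(J_j)}$. For $f\in\Sz(X)$ and $v=(l,\tau)\in\Lambda\times I$ define
\[
u_{v,k}=\one_E(k-l)\int_{J_j}\kappa_{k-l}(s)\cos\Bigl(\frac{s|D|}{2^k\tau}\Bigr)f_k\,ds.
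\]
Only finitely many pairs $(l,k)$ contribute, and $u_{v,k}=\tilde L_ku_{v,k}$.

\begin{lem}\label{lem:shell}
Under the assumptions of Proposition \ref{prop:main},
\[
\bnorm{\sup_{v\in\Lambda\times I}\Bigl|\sum_ku_{v,k}\Bigr|}_\sigma\les\log^2(NR)\,R^\gamma b\,\norm{f}_\sigma.
\]
\end{lem}

\begin{proof}
Normalize $b=\norm{f}_\sigma=1$. Integration by parts in the kernels gives the crude bound
\[
|u_{v,k}|+|\partial_\tau u_{v,k}|\les R^C\one_E(k-l)\M f_k .
\]
Each $k$ lies in $E+l$ for at most $N$ values $l\in\Lambda$. Since $\sigma>2$, it follows that, uniformly in $\tau$,
\begin{equation}\label{eqn:crude}
\sum_{l\in\Lambda}\bnorm{\Bigl(\sum_k|u_{v,k}|^2+|\partial_\tau u_{v,k}|^2\Bigr)^{1/2}}_\sigma^\sigma\les(NR)^C.
\end{equation}
Apply $|g(\tau)-g(\tau')|\le|\tau-\tau'|^{1/\sigma'}\norm{g'}_{L^\sigma(I)}$ to $g=\sum_ku_{v,k}$. By \eqref{eqn:crude} and the Littlewood--Paley inequality, we may restrict $\tau$ to a grid of $(NR)^C$ points at the cost of an error $O(1)$ in $L^\sigma$. From now on $v$ runs over the resulting finite set, and
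\[
\Sigma:=\Bigl(\sum_v\bnorm{\Bigl(\sum_k|u_{v,k}|^2\Bigr)^{1/2}}_\sigma^\sigma\Bigr)^{1/\sigma}\les(NR)^C.
\]

Choose an integer $h\approx\log(NR)$ with $2^h\ge R$ and $2^{-ch}\Sigma\les1$, where $c\le1$ is as in \eqref{eqn:ortho}. Restrict $k$ to one residue class modulo $2h$. Then the functions
\[
d_{v,k}=(\E_{k+h}-\E_{k-h})u_{v,k}
\]
are martingale differences, with $\E_k'=\E_{k-h}$. Let $g_v=\sum_kd_{v,k}$. Summing \eqref{eqn:ortho} over $-h<i\le h$, and then over the remaining $i$, we get
\[
\Bigl(\sum_v\norm{g_v}_\sigma^\sigma\Bigr)^{1/\sigma}\les\Sigma,\qquad
\Bigl(\sum_v\bnorm{g_v-\sum_ku_{v,k}}_\sigma^\sigma\Bigr)^{1/\sigma}\les2^{-ch}\Sigma\les1.
\]
There are $2h$ residue classes. By Lemma \ref{lem:mart}, it remains to show that $\norm{U}_\sigma\les R^\gamma$.

By H\"older's inequality,
\[
\max_v|u_{v,k}|\les V_k:=\Bigl(\int_{-R}^R|\cos(2^{-k}s|D|)f_k|^\sigma ds\Bigr)^{1/\sigma}.
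\]
Thus \eqref{eqn:wave} gives
\[
\norm{\max_{v,k}|d_{v,k}|}_\sigma^\sigma\les\sum_k\norm{V_k}_\sigma^\sigma\les R^{\gamma\sigma}\sum_k\norm{\tilde L_kf}_\sigma^\sigma\les R^{\gamma\sigma}.
\]

Next let $Q$ be a dyadic cube of side $2^{h-k}\ge2^{-k}R$. By finite speed of propagation, $u_{v,k}$ is unchanged on $Q$ if $f_k$ is replaced by $f_k\one_{3Q}$. The cosine propagator is a contraction on $L^2$, and $\norm{\kappa_{k-l}}_{L^1(J_j)}\les R^{1/\sigma}$ for $k-l\in E$. Hence, for $x\in Q$ and all $v$,
\[
\E_{k-h}|d_{v,k}|^2(x)\le\avg_Q|u_{v,k}|^2\les R^{2/\sigma}\avg_{B(x,C2^{h-k})}|f_k|^2.
\]
The integral of $\sum_k\avg_{B(x,C2^{h-k})}|f_k|^2$ against a weight $w\ge0$ is at most $\int(Sf)^2\M w$. By duality this sum has $L^{\sigma/2}$ norm $O(1)$. So the second term in $U$ has norm $O(R^{1/\sigma})$, which suffices because $\frac1\sigma\le\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
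Insert $m_k(\rho)=\sum_j\int_{J_j}\kappa_k(s)\cos(s\rho)\,ds$ into \eqref{eqn:Ttk}. For $\Ml_m$ take $E=\Z$ and $\Lambda=\{0\}$. By \eqref{eqn:shell} and $\gamma<\alpha$ we have $R^\gamma b\les2^{-cj}A$, so the bounds of Lemma \ref{lem:shell} can be summed in $j$.

For $M_m$ assume $\norm{m}_\infty\le1$. Take $\Lambda=\Z$ and
\[
E=E_i=\{k:2^{-i-1}<\norm{m_k}_\infty\le2^{-i}\},\qquad i\ge0.
\]
Now we also have $b\les2^{j-i}$. A geometric mean of the two bounds gives $R^\gamma b\le C_m2^{-c(i+j)}$. By \eqref{eqn:decay}, $\log(NR)\le C_m(j+2^{ci/4})$. We can therefore sum in both $i$ and $j$.
\end{proof}

\section{Kernel estimate}\label{sec:kernel}
We regard a radial function as a function of the radius. Let $\mu$, $\kappa$, $W$ be as in Section \ref{sec:prelim}. For radial $f$,
\[
T_\mu f(r)=\int_0^\infty\K(r,s)f(s)s^{d-1}ds,\qquad
\K(r,s)=\int\mu(\rho)B_d(r\rho)B_d(s\rho)\rho^{d-1}d\rho,
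\]
where $x^{(d-2)/2}B_d(x)$ is the Bessel function of order $\frac{d-2}2$. We need the bound of \cite[Proposition 3.1]{GS},
\begin{equation}\label{eqn:K1}
|\K(r,s)|\les\ang r^{-\nu}\ang s^{-\nu}\bigl(W(r-s)+W(r+s)\bigr),
\end{equation}
and a version with the main term subtracted: for $r,s\ge\frac12$,
\begin{equation}\label{eqn:K2}
|(rs)^\nu\K(r,s)-\kappa(r-s)|\les W(r+s)+(r^{-1}+s^{-1})W(r-s).
\end{equation}
Indeed, for $r\ge\frac12$ and $\frac14\le\rho\le8$, the Bessel asymptotics give
\[
(r\rho)^\nu B_d(r\rho)=\sum_\pm e^{\pm ir\rho}\bigl(c_\pm+r^{-1}b_\pm(r,\rho)\bigr),\qquad c_+c_-=\frac1{2\pi},
\]
where $b_\pm$ are bounded together with their $\rho$-derivatives. For $r<\frac12$, the function $e^{-ir\rho}B_d(r\rho)$ has the same boundedness property. If $\beta$ is smooth, then $\mu\beta=\hat\kappa\cdot\eta\beta$, and so
\[
\Bigl|\int\mu(\rho)\beta(\rho)e^{ix\rho}d\rho\Bigr|\les\norm{\beta}_{C^L[\frac14,8]}W(x).
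\]
Multiplying out the expansions proves both estimates. The two terms with coefficient $c_+c_-$ add up to $\kappa(r-s)$.

Let $I_n=[2^n,2^{n+1})$ and $I_n^*=[2^{n-1},2^{n+2})$.

\begin{lem}\label{lem:error}
For radial $f$, $n\in\Z$, and $r\in I_n$,
\[
\Bigl|T_\mu f(r)-\one_{\{n\ge0\}}r^{-\nu}\int_{I_n^*}\kappa(r-s)s^\nu f(s)\,ds\Bigr|\les A\,2^{-nd/p'}2^{-c|n|}\norm{f}_{L^{p',q'}(\R^d)}.
\]
\end{lem}

\begin{proof}
Normalize $A=\norm{f}_{L^{p',q'}}=1$, so that $\norm{f}_{p'}\les1$. H\"older's inequality on $\R^d$ gives $|T_\mu f|\les1$, which settles the case $n<0$. For $n\ge0$ use \eqref{eqn:K1} when $s\notin I_n^*$ and \eqref{eqn:K2} when $s\in I_n^*$. There are three kinds of terms.

If $s\ge2^{n+2}$, then $\ang{s\pm r}\approx s$. By H\"older's inequality in Lorentz spaces and \eqref{eqn:W},
\[
r^{-\nu}\int_{2^{n+2}}^\infty s^{-\nu}W(s\pm r)|f(s)|s^{d-1}ds\les2^{-n\nu}.
\]

Next consider the terms with $s<2^{n-1}$, and the term $W(r+s)$ with $s\in I_n^*$. In these the argument of $W$ has size about $2^n$, and $\ang s^{-\nu}s^{d-1}\les2^{n\alpha}s^{(d-1)/p'}$. By H\"older's inequality and \eqref{eqn:shell} they contribute $O(2^{-n(\nu-\eps)})$.

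The last term is bounded by a constant times
\[
2^{-n}\int_{I_n^*}W(r-s)|f(s)|\,ds\les2^{-n}2^{-n(d-1)/p'}=2^{-nd/p'}2^{-n/p}.
\]
Since $\nu>d/p'$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:radial}}\label{sec:radial}
Let $\Theta$ be $I$ or $(0,\infty)$. Let $M$ and $M^1$ be the maximal operators over $t\in\Theta$ on $\R^d$ and on $\R$. Let $N_d$ and $N_1$ be their norms from $L^{p',q'}_{rad}(\R^d)$ and from $L^{p',q'}(\R)$ to $L^{p'}$. We show that $N_d\approx A+N_1$. This is \eqref{eqn:global}, and the other two assertions then follow from Proposition \ref{prop:main} with $X=\R$.

\subsection{The upper bound}
Let $f\in\Sz$ be radial. On the line define
\[
h_{j,k}(s)=\one_{I_j^*}(s)s^\nu f_k(s),\qquad h_j=\sum_{k\ge-j}\varphi(2^{-k}|D|)h_{j,k}\in\Sz(\R).
\]
Note that $h_j$ does not depend on $t$. Apply Lemma \ref{lem:error} to $\mu=\varphi\,m(2^k\cdot/t)$ and $f_k(2^{-k}\cdot)$ with $n=j+k$, and sum in $k$. For $r\in I_j$ this yields
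\[
Mf(r)\le r^{-\nu}M^1h_j(r)+CA\,2^{-jd/p'}\sum_k2^{-c|j+k|}\norm{f_k}_{L^{p',q'}}.
\]
The second term defines a function with $L^{p'}(\R^d)$ norm $O(A\norm{f}_{L^{p',q'}})$, by Young's inequality on $\Z$ and \eqref{eqn:cotype}.

For the first term, the Littlewood--Paley inequality on the line gives
\begin{align*}
\norm{r^{-\nu}M^1h_j}_{L^{p'}(I_j,r^{d-1}dr)}
&\les N_12^{-j\nu}2^{j(d-1)/p'}\bnorm{\Bigl(\sum_k|h_{j,k}|^2\Bigr)^{1/2}}_{L^{p',q'}(\R)}\\
&\les N_1\norm{\one_{I_j^*}(|\cdot|)Sf}_{L^{p',q'}(\R^d)}.
\end{align*}
The intervals $I_j^*$ have bounded overlap. By \eqref{eqn:mixed}, the $\ell^{p'}$ norm in $j$ of the right side is $O(N_1\norm{Sf}_{L^{p',q'}})$. Thus $N_d\les A+N_1$.

\subsection{The lower bound}
Assume $N_d<\infty$. By scaling, each $T_{m(2^k\cdot)}$ maps $L^{p',q'}_{rad}$ to $L^{p'}$ with norm at most $N_d$. For bounded radial $f$ with compact support,
\[
|K_k*f(0)|=|\varphi(|D|)T_{m(2^k\cdot)}L_0f(0)|\les\norm{T_{m(2^k\cdot)}L_0f}_{p'}\les N_d\norm{f}_{L^{p',q'}}.
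\]
Hence $A\les N_d$.

Now let $h\in C_c^\infty(\R)$ and $\chi=\sum_{|k|\le J}\varphi(2^{-k}\cdot)$. For large $R$, the function $F_R=T_\chi[h(|\cdot|-R)]$ belongs to $\Sz(\R^d)$, and
\[
\norm{F_R}_{L^{p',q'}(\R^d)}\les R^{(d-1)/p'}\norm{h}_{L^{p',q'}(\R)}
\]
uniformly in $J$. By \eqref{eqn:shell}, $W$ is bounded and tends to zero at infinity. So \eqref{eqn:K2}, rescaled, shows that for each $x\in\R$ and $t>0$,
\[
\lim_{R\to\infty}T_{m(\cdot/t)}F_R(R+x)=T_{m(\cdot/t)}T_\chi h(x),
\]
where the operators on the right act on the line. Fatou's lemma gives $\norm{M^1T_\chi h}_{p'}\les N_d\norm{h}_{L^{p',q'}}$. By approximation this holds for Schwartz functions $h$. If $h\in\Sz$, then $T_\chi h=h$ for large $J$. Hence $N_1\les N_d$. \qed

\section{Proof of Theorem \ref{thm:end}}\label{sec:end}
Let $\Theta$ and $M$ be as in Section \ref{sec:radial}. Assume either that $1\le a<d$, or that $a=d$, $q=p$, and $\Theta=I$. Write $H=H_a(p,q)$ and $N=\norm{M}_{L^\sigma\to L^\sigma}$, where $1<\sigma<p'$. In view of Theorem \ref{thm:below}, all assertions follow from
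\begin{equation}\label{eqn:goal}
\norm{Mf}_{p'}\les(H+N)\norm{f}_{L^{p',q'}},\qquad f\in\Sz.
\end{equation}

\subsection{Decomposition}
As in Pramanik, Rogers, and Seeger \cite{PRS}, we combine the frequency scales by means of the sharp maximal function. Restrict $t$ to a finite subset of $\Theta$, and let $F=\max_t|T_{m(\cdot/t)}f|$. Then $F\in L^{p'}$, so by the Fefferman--Stein theorem it suffices to estimate the dyadic sharp function $F^\#$ in $L^{p'}$.

The kernel of $T_{t,k}$ is $2^{kd}K_{t,k}(2^k\cdot)$, where $K_{t,k}=\tau^dK_{k-l}(\tau\cdot)$. Let $0\le\chi\le1$ be smooth and radial, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Fix a dyadic cube $Q$ of side $2^{-k(Q)}$. For $k=k(Q)+n$ with $n\ge1$, split $K_{t,k}$ by means of
\[
1=\chi(2^{-n}x)+(1-\chi(2^{-n}x))\one_{\{|x|<2^{an}\}}+(1-\chi(2^{-n}x))\one_{\{|x|\ge2^{an}\}}.
\]
Let $F^1_t,F^2_t,F^3_t$ be the corresponding parts of $\sum_{k>k(Q)}T_{t,k}f_k$, and let $F^0_t=\sum_{k\le k(Q)}T_{t,k}f_k$. The mean oscillation of $F$ on $Q$ is at most a constant times
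\begin{equation}\label{eqn:osc}
2^{-k(Q)}\sup_Q\max_t|\nabla F^0_t|+\sum_{i=1}^3\avg_Q\max_t|F^i_t|.
\end{equation}
Below, $x$ is any point of $Q$.

\subsection{Estimation of $F^0_t$ and $F^3_t$}
Put
\[
G_k(y)=\norm{\A_{2^{-k}r}f_k(y)}_{L^{p',q'}(r^{d-1}dr)},\qquad G=\Bigl(\sum_kG_k^{p'}\Bigr)^{1/p'}.
\]
Real interpolation of \eqref{eqn:HNS}, followed by \eqref{eqn:mixed} and scaling, gives $\norm{G_k}_{p'}\les\norm{\tilde L_kf}_{L^{p',q'}}$. So $\norm{G}_{p'}\les\norm{f}_{L^{p',q'}}$ by \eqref{eqn:cotype}. For every radial $K$, polar coordinates show that
\[
|2^{kd}K(2^k\cdot)*f_k|\les\norm{K}_{L^{p,q}}G_k .
\]
Since $T_{t,k}f_k=L_kT_{t,k}f_k$, we get $\sup_Q|\nabla T_{t,k}f_k|\les2^kA\,\M G(x)$ for $k\le k(Q)$. Since $1\le\tau\le2$, H\"older's inequality in $n$ gives
\[
|F^3_t|\les\sum_{n\ge1}\norm{K_{k(Q)-l+n}}_{L^{p,q}(|x|\ge2^{an})}G_{k(Q)+n}\le HG.
\]
Thus these two terms of \eqref{eqn:osc} are $O(H\M G(x))$.

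\subsection{Estimation of $F^1_t$}
By Mellin inversion, $\varphi(\rho/\tau)=\int\phi(u)\tau^{-iu}\eta_u(\rho)\,du$, where $\phi$ is a Schwartz function and $\eta_u(\rho)=\rho^{iu}\eta(\rho)$. For finitely many bounded, compactly supported functions $h_k$, \eqref{eqn:Ttk} therefore gives
\[
\max_t\Bigl|\sum_kT_{t,k}h_k\Bigr|\le\int|\phi(u)|\,M\Bigl[\sum_k\eta_u(2^{-k}|D|)h_k\Bigr]du.
\]
The Littlewood--Paley constants of $\eta_u$ grow polynomially in $u$. So the left side has $L^\sigma$ norm $O(N\norm{(\sum|h_k|^2)^{1/2}}_\sigma)$.

In $F^1_t$, the kernels of all the $T_{t,k}$ are multiplied by the same cutoff $\chi(2^{k(Q)}\cdot)$. On $Q$ we may thus replace $f_k$ by $f_k\one_{5Q}$. Write the cutoff as an integral of exponentials $e^{i\zeta\cdot x}$ against a measure of total mass $O(1)$. Apply the last estimate to $h_k=e^{-i\zeta\cdot x}f_k\one_{5Q}$, $k>k(Q)$. We obtain
\[
\avg_Q\max_t|F^1_t|\les N\,\bigl(\M[(Sf)^\sigma](x)\bigr)^{1/\sigma}.
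\]
Since $\sigma<p'$, the right side has $L^{p'}$ norm $O(N\norm{f}_{p'})$.

\subsection{Estimation of $F^2_t$}
Here the constant $d$ appears. At unit frequency, a cube of side $2^n$ contains $2^{dn}$ centers, and there is a gain when fewer than $2^{dn}$ radii are available. For $i\ge1$ let
\begin{gather*}
G_k^j(y)=\Bigl(\int_{I_j}|\A_{2^{-k}r}f_k(y)|^{p'}r^{d-1}dr\Bigr)^{1/p'},\\
Y_i(Q)=\Bigl(\sum_{n:\,dn-i\ge n}\bigl(\avg_QG^{dn-i}_{k(Q)+n}\bigr)^{p'}\Bigr)^{1/p'}.
\end{gather*}

\begin{lem}\label{lem:gain}
We have $\bigl(\sum_Q|Q|\,Y_i(Q)^{p'}\bigr)^{1/p'}\les2^{-ci}\norm{f}_{p'}$, where the sum is over all dyadic cubes.
\end{lem}

\begin{proof}
For $1\le u\le\infty$ consider
\[
[g]_u=\Bigl(\sum_{n:\,dn-i\ge n}\ \sum_{k(Q)=-n}|Q|\Bigl(\avg_{y\in Q}\norm{\A_rL_0g(y)}_{L^u(I_{dn-i},r^{d-1}dr)}\Bigr)^u\Bigr)^{1/u}.
\]
It suffices to show that $[g]_{p'}\les2^{-ci}\norm{g}_{p'}$. Indeed, one then groups the terms of the lemma according to $k=k(Q)+n$, takes $g=(\tilde L_kf)(2^{-k}\cdot)$, and uses $\sum_k\norm{\tilde L_kf}_{p'}^{p'}\les\norm{f}_{p'}^{p'}$.

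Fix $s$ with $p_d'<s<p'$. The intervals $I_{dn-i}$ are disjoint, so Jensen's inequality and \eqref{eqn:HNS} give $[g]_s\les\norm{g}_s$. By complex interpolation of mixed norms, it remains to prove
\begin{equation}\label{eqn:infty}
[g]_\infty\les2^{-i/s}\norm{g}_\infty.
\end{equation}

Let $\norm{g}_\infty=1$, let $Q$ have side $2^n$, and let $j=dn-i\ge n$. Let $B$ be the concentric ball of radius $C2^j$, with $C$ large. For $y\in Q$ and $r\in I_j$, the part of $g$ outside $B$ contributes $O(2^{-dj})=O(2^{-i})$ to $\A_rL_0g(y)$. So we may assume that $g$ is supported in $B$.

The operator $\A_r\tilde L_0$ has a radial kernel with $L^1$ norm $O(1)$ and $L^\infty$ norm $O(r^{1-d})$. Its $L^{s'}$ norm is therefore $O(r^{-(d-1)/s})$. By polar coordinates and H\"older's inequality,
\[
\sup_{r\in I_j}|\A_rL_0g(y)|\les2^{-j(d-1)/s}\Bigl(\int_0^\infty|\A_\rho L_0g(y)|^s\rho^{d-1}d\rho\Bigr)^{1/s}.
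\]
By \eqref{eqn:HNS}, the average of this over $Q$ is at most a constant times
\[
2^{-j(d-1)/s}(|B|/|Q|)^{1/s}\approx2^{(j-dn)/s}=2^{-i/s}.
\]
This proves \eqref{eqn:infty}.
\end{proof}

Let $\beta(k,j)=\max_t\norm{K_{t,k}}_{L^p(|x|\in I_j)}$. The kernels in $F^2_t$ are supported in the shells $|x|\in I_j$ with $n\le j<an$. Writing $j=dn-i$ and using H\"older's inequality, we find
\[
\avg_Q\max_t|F^2_t|\les\sum_{i\ge1}\beta_iY_i(Q),\qquad
\beta_i^p=\sum_{n:\ n\le dn-i<an}\beta(k(Q)+n,dn-i)^p.
\]
We claim that $\beta_i\les2^{\eps i}H$ for every $\eps>0$.

If $a<d$, then $n<i/(d-a)$ in the last sum. The kernels $K_{t,k}$ have norm $O(A)$ in $L^{p,\infty}$ and, by Bernstein's inequality, in $L^\infty$. Hence $\beta(k,j)\les2^{\eps j}A$, and the claim follows.

If $a=d$, then $q=p$ and $l=0$, so $\beta(k,j)\les\norm{K_k}_{L^p(|x|\ge2^j)}$. The terms with $n\le i$ contribute $O(iA^p)$ to $\beta_i^p$. For $n>i$ we have $dn-i\ge d(n-i)$. These terms contribute $O(H^p)$, by the definition of $H$ with $k=k(Q)+i$. This proves the claim.

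By Lemma \ref{lem:gain}, $\norm{\sup_{Q\ni x}Y_i(Q)}_{p'}\les2^{-ci}\norm{f}_{p'}$. We may therefore sum in $i$, and \eqref{eqn:goal} follows. \qed

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}
\subsection{The multiplier}
Let $\psi\ne0$ be a radial Schwartz function with $\hat\psi$ supported in $\{0.95\le|\xi|\le1.05\}$. For $R\ge1$ let $\Phi_R=R^{(d-1)/p'}\A_R\psi$. Then
\begin{equation}\label{eqn:Phi}
|\Phi_R(x)|+|\nabla\Phi_R(x)|\les_LR^{-(d-1)/p}\ang{|x|-R}^{-L}.
\end{equation}
The Bessel asymptotics give $\norm{\hat\Phi_R}_\infty\les R^{-\alpha}$ and $\norm{\Phi_R}_2\approx R^{-\alpha}$. Since $\norm{\Phi_R}_2^2\le\norm{\Phi_R}_p^p\norm{\Phi_R}_\infty^{2-p}$, it follows that $\norm{\Phi_R}_p\approx1$. Define
\[
m(|\xi|)=\sum_{k\ge0}w_k\hat\Phi_{2^{ak}}(2^{-k}\xi).
\]
Then $m$ is smooth, vanishes near $0$, and is $O(\rho^{-a\alpha})$. By the choice of $\varphi$ we have $K_k=w_k\Phi_{2^{ak}}$, which gives \eqref{eqn:exkernel}.

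Let $\mathcal N=\norm{\Ml_m}_{L^{p'}\to L^{p'}}$. By \eqref{eqn:local}, $\sup_kw_k\les\mathcal N$. We shall choose a large constant $\Gamma$, and then an integer $N$ so large that
\[
\eps:=\Gamma2^{1-(a-d)N}+2^{-N}
\]
is small. Both depend only on $d,p,a$. Let $0\le k_0<N$ and $k_i=k_0+iN$. It suffices to prove, uniformly in $J$, that
\begin{equation}\label{eqn:exgoal}
\sum_{i=1}^Jw_{k_i}^p\les\mathcal N^p.
\end{equation}

\subsection{Choice of the dilations}
We encode the position of a point $y$ in the digits of a dilation $t(y)$. Let $Q_0=[0,2^{-k_1})^d$, and call its dyadic subcubes of side $2^{-k_{i+1}}$ the cubes of generation $i$. Label the $2^{dN}$ children of each cube by $0,\dots,2^{dN}-1$. For $y\in Q_0$, let $e_i(y)$ be the label of the cube of generation $i$ containing $y$, and put
\[
\frac1{t(y)}=1-\Gamma\sum_{i=1}^Je_i(y)2^{-ak_i}.
\]
For every $i\ge0$,
\begin{equation}\label{eqn:digits}
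0\le\Gamma\sum_{i'>i}e_{i'}(y)2^{-ak_{i'}}\le\eps2^{-ak_i}.
\end{equation}
In particular $1\le t(y)\le1.04$. Define
\[
g_k(x)=\int_{Q_0}(2^kt(y))^dK_k\bigl(2^kt(y)(x-y)\bigr)\,dy.
\]
The Fourier transform of $g_k$ is supported where $0.9\le2^{-k}|\xi|\le1.1$. Hence, if $h_i$ are Schwartz functions and $f=\sum_{i=1}^J\varphi(2^{-k_i}|D|)h_i$, then
\[
\Bigl|\sum_i\int g_{k_i}h_i\Bigr|=\Bigl|\int_{Q_0}T_{m(\cdot/t(y))}f(y)\,dy\Bigr|\le\mathcal N|Q_0|^{1/p}\norm{f}_{p'}.
\]
By the Littlewood--Paley inequality and duality,
\begin{equation}\label{eqn:dual}
\bnorm{\Bigl(\sum_{i=1}^J|g_{k_i}|^2\Bigr)^{1/2}}_p^p\les\mathcal N^p|Q_0|.
\end{equation}

\subsection{Estimation of $g_{k_i}$ from below}
Fix $1\le i\le J$. Write $k=k_i$, $R=2^{ak}$, and
\[
z(y)=2^ky,\qquad r(y)=R/t(y),\qquad\Psi_y(x)=t(y)^d\Phi_R\bigl(t(y)(x-z(y))\bigr).
\]
Thus $\Psi_y$ is concentrated near the sphere with center $z(y)$ and radius $r(y)$. With $Q$ running over the cubes of generation $i$,
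\begin{equation}\label{eqn:gk}
g_k(2^{-k}x)=w_k2^{-dN}\sum_Q\avg_{y\in Q}\Psi_y(x).
\end{equation}

If $y,y'$ lie in the same $Q$, then \eqref{eqn:digits} gives
\begin{equation}\label{eqn:same}
|z(y)-z(y')|+|r(y)-r(y')|\les\eps.
\end{equation}
Otherwise let $i'\le i$ be the first index with $e_{i'}(y)\ne e_{i'}(y')$. Then
\[
|z(y)-z(y')|\le\sqrt d\,2^{k-k_{i'}},\qquad|r(y)-r(y')|\ge(\Gamma-\eps)2^{a(k-k_{i'})}.
\]
For large $\Gamma$ it follows that
\begin{equation}\label{eqn:diff}
|r(y)-r(y')|\ge\max\bigl(\Gamma/2,\ 2|z(y)-z(y')|\bigr).
\end{equation}
So the spheres belonging to different cubes are nested and well separated.

Pick $y_Q\in Q$, and let
\[
Z_Q=\bigl\{x:\bigl||x-z(y_Q)|-r(y_Q)\bigr|\le C_0\bigr\}.
\]
By \eqref{eqn:Phi} and $\norm{\Phi_R}_p\approx1$, we can fix $C_0,c_0>0$, independent of $\Gamma$ and $N$, such that $\norm{\Psi_{y_Q}}_{L^p(Z_Q)}\ge c_0$. Note that $|Z_Q|\les R^{d-1}$. For large $\Gamma$, the sets $Z_Q$ are disjoint by \eqref{eqn:diff}.

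Let $x\in Z_Q$. For $y\in Q$, \eqref{eqn:Phi} and \eqref{eqn:same} give $|\Psi_y(x)-\Psi_{y_Q}(x)|\les\eps R^{-(d-1)/p}$. For $y\notin Q$, \eqref{eqn:Phi} and \eqref{eqn:diff} give $|\Psi_y(x)|\les R^{-(d-1)/p}|r(y)-r(y_Q)|^{-2}$. Radii from different cubes are $\Gamma/2$-separated. Hence, on $Z_Q$, the sum in \eqref{eqn:gk} equals
\[
\Psi_{y_Q}+O\bigl((\eps+\Gamma^{-2})R^{-(d-1)/p}\bigr).
\]
Choose $\Gamma$ and then $N$ so that the error has $L^p(Z_Q)$ norm at most $c_0/2$. Then
\begin{equation}\label{eqn:lower}
\int_{2^{-k}Z_Q}|g_k|^p\ge(w_k2^{-dN}c_0/2)^p\,2^{-kd}\gtrsim w_k^p|Q|.
\end{equation}
For large $N$, the sets $2^{-k}Z_Q$ lie in $\{\frac12\le2^{-(a-1)k}|x|\le2\}$, and these annuli are disjoint for different $i$. Summing \eqref{eqn:lower} over $Q$ and $i$ and comparing with \eqref{eqn:dual}, we obtain \eqref{eqn:exgoal}. \qed

\subsection{Proof of Corollary \ref{cor:size}}
The upper bound follows from Theorem \ref{thm:end}(i). For the lower bound fix $k$ and $J$. Apply Theorem \ref{thm:example} with $a=2d$, $w_n=\Omega(k+n,n)$ for $0\le n\le J$, and $w_n=0$ for $n>J$. Replace $m$ by $m(2^{-k}\cdot)$, which does not change the norm of $\Ml_m$.

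By \eqref{eqn:exkernel}, the norm $\norm{K_{k+n}}_{L^p(|x|\ge2^{n'}-1)}$ is $O(w_n)$ for all $n'$, and is $O(2^{-n'}w_n)$ for $n'>2dn+2$. The assumptions on $\Omega$ give
\[
\Omega(k+n,n')\gtrsim\min\Bigl(1,\frac{1+n}{1+n'}\Bigr)^Cw_n .
\]
So a fixed multiple of $m$ satisfies the size condition, while $\norm{\Ml_m}_{L^{p'}\to L^{p'}}\gtrsim\norm{w}_{\ell^p}$. Taking the supremum over $k$ and $J$ finishes the proof. \qed

\end{document}
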